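\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\gh}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\lx}{\langle}
\newcommand{\rx}{\rangle}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of self-duality]
{A short proof of self-duality\\ for the $\mathrm{SL}(2)$ dynamical quantum group}
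\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren found a pairing of the trigonometric $\mathrm{SL}(2)$ dynamical
quantum group with itself and determined its radical, thereby showing that a
natural quotient is self-dual. We give an elementary proof of this theorem. It
only requires pairing with the powers of one generator, and makes no use of the
Peter--Weyl theorem, of matrix elements of irreducible corepresentations or of
the Casimir element. We also show that the radical is generated by the central
elements $p(\la)-p(\mu)$, where $p$ is periodic.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Varchenko \cite{ev} attached algebraic structures, called
$\gh$-Hopf algebroids, to solutions of the quantum dynamical Yang--Baxter
equation. These dynamical quantum groups were expected to be self-dual
\cite{ev2}. At roots of unity, a theorem of this kind was obtained by Etingof
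and Nikshych \cite{en}, using weak Hopf algebras. For $\gh$-Hopf algebroids,
Rosengren \cite{r} introduced a notion of pairing and settled the trigonometric
$\mathrm{SL}(2)$ case. He showed that the radical of the natural pairing is
generated by those functions $f(\la,\mu)$ of the dynamical variables which
vanish when $\la-\mu$ is an integer \cite[Theorem 4.7]{r}. Pairings for other
dynamical quantum groups were later studied by Koelink and van Norden
\cite{kn,kn2}.

The proof in \cite{r}, which is the only one we know of, rests on the harmonic
analysis developed in \cite{kr}. An element of the radical is expanded by the
Peter--Weyl theorem. The explicit formula for the matrix elements is used to
compute their pairing with the generators and with the Casimir element. From
this one builds projectors, first onto an isotypic component and then onto a
single matrix element.

In this note we show that all these steps can be dispensed with. Write $\al$,
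$\be$, $\ga$, $\de$ for the generators. Pairing with $\al^N$ annihilates every
word that begins with $\ga$ or ends with $\be$. The radical is an ideal, so we
may multiply an element of it by $\be$'s from the left and by $\ga$'s from the
right before pairing. By the $\mathrm{sl}(2)$ commutation relation, this
isolates a lowest term of the element, whose coefficient must then vanish for
$\la-\mu=N$ when $N$ is large. A lemma on periodic functions passes from large
$N$ to all integers. The same lemma gives central generators for the radical,
from which one reads off that it is a Hopf ideal.

The method is borrowed from the theory of enveloping algebras. It is the
computation behind the Shapovalov form \cite{s}, and our argument is akin to
the proof that finite-dimensional modules separate the elements of
$\mathcal U_q(\mathfrak g)$; cf.\ \cite[Chapter 5]{j}. A Shapovalov form for
elliptic dynamical quantum groups appears in \cite{tv}. That suitable multiples
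of $\be$ and $\ga$ satisfy the $\mathcal U_q(\mathrm{sl}(2))$ relation was
observed in \cite[Proposition 4.2]{r}, and multiplication by powers of $\be$
and $\ga$ is also used, in the other argument of the pairing, in
\cite[Lemma 4.10]{r}. The lemma on periodic functions is a form of Casorati's
criterion \cite{mt}, and we prove it by Artin's argument with a shortest
relation \cite{a}.

The paper is organized as follows. The definitions are collected in
\S\ref{sprel}, and the theorem is proved in \S\ref{srad}. Its statement
presupposes that the pairing exists. So that nothing depends on the results of
\cite{r}, we verify this in \S\ref{sex}. The only fact we take from the
literature is that the formulas of \S\ref{ssgroup} define an $\gh$-Hopf
algebroid \cite[\S 2]{kr}.

\section{Preliminaries}\label{sprel}

\subsection{The $\mathrm{SL}(2)$ dynamical quantum group}\label{ssgroup}

We fix $0<q<1$ and write
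$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad u(\la)=\frac{[\la+2]}{[\la+1]}.$$
Let $M$ be the field of meromorphic functions on $\C$, and let
$\MM=M\ot_\C M$, with elements written $f(\la,\mu)$. Let $T_k$ be the shift
$f(\la)\mapsto f(\la+k)$ and $D=\bigoplus_{k\in\Z}MT_k$ the algebra of
difference operators. In formulas in $D$, functions stand for multiplication
operators and juxtaposition means composition.

The algebra $A=\mathcal F_R(\mathrm{SL}(2))$ is generated by $\MM$ and the
elements
$$\al=L_{1,1},\qquad \be=L_{1,-1},\qquad \ga=L_{-1,1},\qquad \de=L_{-1,-1},$$
subject to
\begin{equation}\label{shift}
f(\la,\mu)L_{ab}=L_{ab}f(\la+a,\mu+b),\qquad f\in\MM,
\end{equation}
and the seven relations
\begin{subequations}\label{rel}
\begin{gather}
\begin{aligned}
\al\be&=u(\mu-1)\be\al,&\qquad \al\ga&=u(\la)\ga\al,\\
\be\de&=u(\la)\de\be,& \ga\de&=u(\mu-1)\de\ga,
\end{aligned}\label{rela}\\
\al\de=1+u(\la)\ga\be,\qquad \de\al=1+u(\mu-1)^{-1}\ga\be,\label{relb}\\
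[\la+1][\mu+1]\be\ga-[\la+2][\mu]\ga\be=[\mu-\la].\label{relc}
\end{gather}
\end{subequations}
In \cite{kr,r}, $u$ is denoted $qF$, and the last two relations are given as
$$\al\de-\de\al=\Big(u(\la)-\frac1{u(\mu-1)}\Big)\ga\be,\qquad
\be\ga-\frac{u(\la)}{u(\la-1)}\,\ga\be=\big(u(\la)-u(\mu)\big)\al\de.$$
To pass to our form, substitute $\al\de=1+u(\la)\ga\be$ and use
$$u(\la)-u(\mu)=\frac1{u(\mu-1)}-\frac1{u(\la-1)}
=\frac{[\mu-\la]}{[\la+1][\mu+1]}.$$

The algebra is bigraded, with $L_{ab}\in A_{ab}$ and $\MM\subseteq A_{00}$. We
say that the elements of $A_{ab}$ have \emph{weight} $a-b$. A \emph{word} is a
product $L_{\bb{ab}}=L_{a_1b_1}\dotsm L_{a_mb_m}$, where
$\bb a,\bb b\in\{\pm1\}^m$ and $m\geq0$. It lies in $A_{|\bb a|,|\bb b|}$,
where $|\bb a|=\sum_i a_i$.

Let $A\wt\ot A$ be the quotient of $\bigoplus_{abc}A_{ab}\ot A_{bc}$ by the
relations $f(\mu)x\ot y=x\ot f(\la)y$. The coproduct
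$\De:A\to A\wt\ot A$ and the counit $\ep:A\to D$ are the algebra homomorphisms
given by
\begin{align*}
\De(f(\la)g(\mu))&=f(\la)\ot g(\mu),&
\De(L_{\bb{ac}})&=\sum_{\bb b}L_{\bb{ab}}\ot L_{\bb{bc}},\\
\ep(f(\la)g(\mu))&=fg,& \ep(L_{\bb{ab}})&=\de_{\bb{ab}}\,T_{-|\bb a|}.
\end{align*}
The antipode is the antihomomorphism with $S(f(\la,\mu))=f(\mu,\la)$ and
$$S(\al)=\frac{u(\la)}{u(\mu)}\,\de,\qquad S(\be)=-\frac1{u(\mu)}\,\be,\qquad
S(\ga)=-u(\la)\ga,\qquad S(\de)=\al.$$
It is visibly surjective, maps $A_{ab}$ to $A_{-b,-a}$ and satisfies
\begin{equation}\label{anti}
\sum_{\bb b}S(L_{\bb{ab}})L_{\bb{bc}}=\sum_{\bb b}L_{\bb{ab}}S(L_{\bb{bc}})
=\de_{\bb{ac}}.
\end{equation}
With these maps, $A$ is an $\gh$-Hopf algebroid, where $\gh=\C$.

An \emph{$\gh$-Hopf ideal} is a two-sided bigraded ideal $I$ such that
$\De(I)\subseteq I\wt\ot A+A\wt\ot I$, $\ep(I)=0$ and $S(I)=I$. These
conditions say that the structure maps descend to $A/I$, which is then again an
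$\gh$-Hopf algebroid.

\subsection{The pairing}

Following \cite{r}, a \emph{pairing} on $A\times A$ is a $\C$-bilinear map to
$D$ with the following properties.
\begin{enumerate}[(P1)]
\item $\lx A_{ab},A_{cd}\rx\subseteq MT_{-a-d}$, and elements of different
weights are orthogonal.
\item $\lx f(\la)x\,g(\mu),y\rx=\lx x,f(\la)y\,g(\mu)\rx=f\lx x,y\rx g$ for
$f,g\in M$.
\item If $\De(z)=\sum_iz_i'\ot z_i''$ with $z_i'\in A_{a_ib_i}$, then
$$\lx xy,z\rx=\sum_i\lx x,z_i'\rx\,T_{b_i}\lx y,z_i''\rx,\qquad
\lx z,xy\rx=\sum_i\lx z_i',x\rx\,T_{b_i}\lx z_i'',y\rx.$$
\item $\lx x,1\rx=\lx 1,x\rx=\ep(x)$.
\item $\lx Sx,y\rx=S^D(\lx x,Sy\rx)$, where $S^D(fT_k)=T_{-k}f$.
\end{enumerate}
By (P2), the sums in (P3) depend only on the element $\De(z)$ of $A\wt\ot A$.

\begin{proposition}\label{pex}
There is a unique pairing on $A\times A$ such that
\begin{equation}\label{values}
\begin{gathered}
\lx\al,\al\rx=T_{-2},\qquad \lx\al,\de\rx=\lx\de,\al\rx=1,\qquad
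\lx\de,\de\rx=\frac{[\la+1][\la+3]}{[\la+2]^2}\,T_2,\\
\lx\be,\be\rx=\frac1{[\la]},\qquad \lx\ga,\ga\rx=-\frac1{[\la+2]}.
\end{gathered}
\end{equation}
It is symmetric.
\end{proposition}

This is the pairing of \cite[\S 4.1]{r}. The other pairs of generators are
orthogonal by (P1). We postpone the proof to \S\ref{sex}.

\section{The radical of the pairing}\label{srad}

Let $A^\perp=\{x\in A;\ \lx x,A\rx=0\}$ be the radical. By (P3), it is a
two-sided ideal. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 4.7]{r}}]\label{main}
Let $J$ be the set of all $f\in\MM$ such that $f(\la,\la+k)=0$ for every
$k\in\Z$, and let $I=AJ$ be the left ideal that it generates. Then $A^\perp=I$.
Moreover, $I$ is an $\gh$-Hopf ideal, and the $\gh$-Hopf algebroid $A/I$
inherits a non-degenerate pairing with itself.
\end{theorem}

\subsection{Periodic functions}

Let $P\subseteq M$ be the subfield of functions with period $1$. For $p\in P$
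we write $d_p=p(\la)-p(\mu)$.

\begin{lemma}\label{lper}
The ideal $J$ of $\MM$ is generated by the elements $d_p$, $p\in P$. It
contains every $f\in\MM$ such that $f(\la,\la-N)=0$ for all large integers $N$.
\end{lemma}

\begin{proof}
Let $J'$ be the ideal generated by the $d_p$. Clearly $J'\subseteq J$, so it is
enough to show that any $f$ as in the second statement lies in $J'$. Modulo
$J'$, periodic factors can be moved from one variable to the other. We may thus
assume that $f=\sum_{i=1}^ng_i(\la)h_i(\mu)$, with the $h_i$ linearly
independent over $P$. Then $(g_i)_{i=1}^n$ belongs to
$$W=\Big\{w\in M^n;\ \sum_iw_i(\la)h_i(\la-N)=0\ \text{ for all large }N\Big\},$$
which is a vector space over $M$, stable under the componentwise shift $T_1$.

Suppose that $W\neq0$. Choose $0\neq w\in W$ with as few non-zero components as
possible, one of them equal to $1$. Then $T_1w-w\in W$ has fewer non-zero
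components, so it vanishes. Thus $w\in P^n$, and replacing $\la$ by $\la+N$
gives $\sum_iw_ih_i=0$, a contradiction. Hence $W=0$ and $f=0$.
\end{proof}

By \eqref{shift}, $p(\la)$ and $p(\mu)$ are central for $p\in P$. So $I$ is
generated by the central elements $d_p\in A_{00}$, and is a two-sided bigraded
ideal. Since
$$\De(d_p)=d_p\ot1+1\ot d_p,\qquad \ep(d_p)=0,\qquad S(d_p)=-d_p,$$
and $S$ is surjective, $I$ is an $\gh$-Hopf ideal. As $p$ is central in $D$,
(P2) gives
$$\lx d_px,y\rx=\lx p(\la)x-xp(\mu),y\rx=p\lx x,y\rx-\lx x,y\rx p=0.$$
Thus $I\subseteq A^\perp$, and what remains is the reverse inclusion.

\subsection{Ordered monomials}

We put
$$X=[\la+1]\be,\qquad Y=-[\mu]\ga,\qquad h=\la-\mu,\qquad
\om_m=\begin{cases}\al^m,&m\geq0,\\ \de^{-m},&m<0.\end{cases}$$
By \eqref{shift} and \eqref{relc}, $h$ commutes with $\om_m$ and
\begin{equation}\label{sl2}
XY-YX=[h],\qquad hX=X(h+2),\qquad hY=Y(h-2).
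\end{equation}

\begin{lemma}\label{lspan}
Every element of $A$ is a finite sum
\begin{equation}\label{expand}
x=\sum_{k,l\geq0}Y^kz_{kl}X^l,\qquad
z_{kl}=\sum_{m\in\Z}f_{klm}(\la,\mu)\,\om_m,\qquad f_{klm}\in\MM.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, $\MM w=w\MM$ for each word $w$, so the words span $A$ over
$\MM$. Order them by length, and words of equal length lexicographically with
$\ga<\al<\de<\be$. The relations \eqref{rel} express each of
$$\al\ga,\quad\de\ga,\quad\be\ga,\quad\be\al,\quad\be\de,\quad\al\de,\quad\de\al$$
as an $\MM$-linear combination of smaller words. By induction, $A$ is spanned
by the words containing none of these pairs, that is, by the
$\ga^k\om_m\be^l$. Finally, $X$ and $Y$ differ from $\be$ and $\ga$ by units of
$\MM$.
\end{proof}

The next lemma is the usual $\mathrm{sl}(2)$ computation.

\begin{lemma}\label{lsl}
Let $c_k(h)=\prod_{j=1}^k[j][h-j+1]$. Then $X^kY^k\equiv c_k(h)$, both modulo
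$AX$ and modulo $YA$. Moreover, if $n>k$, then $X^nY^k\in AX$ and
$X^kY^n\in YA$.
\end{lemma}

\begin{proof}
From \eqref{sl2} and $\sum_{j=0}^{k-1}[h-2j]=[k][h-k+1]$ we get
$$XY^k=Y^kX+Y^{k-1}[k][h-k+1],\qquad X^kY=YX^k+[k][h-k+1]X^{k-1}.$$
Multiply the first identity by $X^{k-1}$ from the left and the second by
$Y^{k-1}$ from the right. Since $AX$ and $YA$ are stable under multiplication
by $\MM$ on either side, the congruences follow by induction on $k$.
Multiplying them by $X^{n-k}$ from the left and by $Y^{n-k}$ from the right,
respectively, gives the last statement.
\end{proof}

\subsection{Pairing with powers of $\al$}

For $N\geq0$ we define $\chi_N:A\to D$ by
$$\chi_N(x)=\lx x,\al^N\rx\,T_N.$$

\begin{lemma}\label{lchi}
The map $\chi_N$ vanishes on $YA+AX$, and
$$\chi_N\big(f(\la,\mu)\,\om_m\big)=f(\la,\la-N)\,T_{-m}.$$
\end{lemma}

\begin{proof}
In each term of $\De(\al^N)=(\al\ot\al+\be\ot\ga)^N$, the left factor has
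weight $\geq0$ and the right factor has the opposite weight. Weight $0$ occurs
only in the term $\al^N\ot\al^N$. Since $Y$ has weight $-2$ and $X$ has weight
$2$, (P1) and (P3) give $\chi_N(Yx)=\chi_N(xX)=0$, as well as
$$\chi_N(zx)=\chi_N(z)\chi_N(x)\qquad\text{if $z$ has weight }0.$$
It remains to evaluate $\chi_N$ on $\MM$, $\al$ and $\de$. By (P2) and (P4),
$$\chi_N\big(f(\la)g(\mu)\big)=f\,T_{-N}\,g\,T_N=f(\la)g(\la-N).$$
Since $\be$ and $\ga$ are orthogonal to $\al$, (P3) and \eqref{values} give
$\lx z,\al y\rx=T_{-1}\lx z,y\rx$ for $z=\al$ and $z=\de$. For these two
elements we thus have $\chi_N(z)=T_{-N}\ep(z)T_N$, that is,
$\chi_N(\al)=T_{-1}$ and $\chi_N(\de)=T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in A^\perp$ be written as in \eqref{expand}. We prove that
$f_{klm}\in J$ by induction on $k+l$. Fix $(k,l)$. By the induction hypothesis,
the terms $Y^{k'}z_{k'l'}X^{l'}$ with $k'+l'<k+l$ belong to
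$I\subseteq A^\perp$, so we may remove them from $x$. Each remaining term with
$(k',l')\neq(k,l)$ has $k'>k$ or $l'>l$. Hence, by Lemma \ref{lsl},
$$X^kx\,Y^l\equiv c_k(h)\,z_{kl}\,c_l(h)=c_k(h)c_l(h)\,z_{kl}\pmod{YA+AX}.$$
The left-hand side lies in the ideal $A^\perp$, so Lemma \ref{lchi} gives
$$0=\chi_N(X^kx\,Y^l)=c_k(N)c_l(N)\sum_mf_{klm}(\la,\la-N)\,T_{-m}.$$
For $N\geq\max(k,l)$ the number $c_k(N)c_l(N)$ is non-zero, and therefore
$f_{klm}(\la,\la-N)=0$ for each $m$. By Lemma \ref{lper}, $f_{klm}\in J$. This
completes the induction and shows that $x\in I$.

Thus $A^\perp=I$, which we have already seen to be an $\gh$-Hopf ideal. As the
pairing is symmetric, it descends to $A/I\times A/I$ and is non-degenerate in
both arguments.
\end{proof}

\begin{remark}
We never needed the ordered monomials to be linearly independent. On the
contrary, the proof shows that the $\ga^k\om_m\be^l$ form a basis for $A/I$
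over $\MM/J=M\ot_PM$. Note also that all arguments, including those of
\S\ref{sex}, remain valid in the rational case $q=1$, where $[x]=x$.
\end{remark}

\section{Existence of the pairing}\label{sex}

We now prove Proposition \ref{pex}. Uniqueness is clear, since (P2)--(P4)
reduce any value to values on the generators. For existence, we follow the plan
of \cite[\S 3.4]{r} and first ignore the relations \eqref{rel}.

\subsection{The pairing on words}

Let $\wt A$ be the algebra with the same generators as $A$, subject only to
\eqref{shift}. It is the free $\MM$-module on the words, and has a coproduct
and counit given by the same formulas as before. Write the prescribed values on
the generators as $\lx L_{ab},L_{cd}\rx=W_{ab}^{cd}(\la)\,T_{-a-d}$.

The pairing of two words will be the partition function of a face model. Let
$\bb a,\bb b\in\{\pm1\}^m$ and $\bb c,\bb d\in\{\pm1\}^n$, and consider a
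rectangle with $m$ rows and $n$ columns of unit squares. A \emph{state} assigns
an integer height to each vertex, so that the top left vertex has height $0$
and adjacent heights differ by $\pm1$. Label each edge by the increment of the
height downwards or to the right. We require that the left, right, top and
bottom sides of the rectangle carry the labels $\bb a$, $\bb b$, $\bb c$,
$\bb d$. A square whose sides are labelled $a$, $b$, $c$, $d$ in the same way,
and whose top left vertex has height $t$, contributes the factor
$W_{ab}^{cd}(\la-t)$. Let $Z_{\bb{ab}}^{\bb{cd}}(\la)$ be the sum over all
states of the product of these factors. It vanishes unless
\begin{equation}\label{cons}
|\bb a|+|\bb d|=|\bb b|+|\bb c|,
\end{equation}
and equals $\de_{\bb{cd}}$ if $m=0$ and $\de_{\bb{ab}}$ if $n=0$. We define a
bilinear form on $\wt A$ by
$$\lx f_1(\la)L_{\bb{ab}}\,g_1(\mu),f_2(\la)L_{\bb{cd}}\,g_2(\mu)\rx
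=f_1f_2\,Z_{\bb{ab}}^{\bb{cd}}\,T_{-|\bb a|-|\bb d|}\,g_1g_2.$$
Then (P1), (P2), (P4) and \eqref{values} hold. Since $W_{ab}^{cd}=W_{cd}^{ab}$,
reflecting the rectangle in the diagonal through its top left vertex shows that
the form is symmetric.

By symmetry and (P2), it suffices to check the first identity in (P3) when $z$
is a word. It then says that the matrices
$$\rho_n(x)=\big(\lx x,L_{\bb{cd}}\rx\,T_{|\bb d|}\big)_{\bb c,\bb d\in\{\pm1\}^n}$$
depend multiplicatively on $x$. By definition,
$$\rho_n\big(f(\la,\mu)\big)=\diag\big(f(\la,\la-|\bb c|)\big)_{\bb c},\qquad
\rho_n(L_{\bb{ab}})=\big(Z_{\bb{ab}}^{\bb{cd}}\,T_{-|\bb a|}\big)_{\bb c,\bb d},$$
and $\rho_n(f(\la)w\,g(\mu))=\rho_n(f(\la))\rho_n(w)\rho_n(g(\mu))$ for each
word $w$. These matrices satisfy \eqref{shift}, by \eqref{cons}. Cutting the
rectangle along a horizontal line gives
$$Z_{\bb{aa}',\bb{bb}'}^{\bb{cd}}(\la)=\sum_{\bb e}Z_{\bb{ab}}^{\bb{ce}}(\la)\,
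Z_{\bb a'\bb b'}^{\bb{ed}}(\la-|\bb a|),$$
that is, $\rho_n(ww')=\rho_n(w)\rho_n(w')$ for words $w$, $w'$. Hence $\rho_n$
is a homomorphism, and (P3) holds on $\wt A$.

\subsection{The relations}

We next check that $\rho=\rho_1$ respects \eqref{rel}. Let $e_{ij}$ be the
$2\times2$ matrix units and
$$G(\la)=\frac{[\la][\la+2]}{[\la+1]^2}=1-\frac1{[\la+1]^2}.$$
Then $\rho(f)=\diag\big(f(\la,\la-1),f(\la,\la+1)\big)$ for $f\in\MM$, and
\begin{align*}
\rho(\al)&=\diag(1,1)\,T_{-1},&\rho(\be)&=\frac{e_{12}}{[\la]}\,T_{-1},\\
\rho(\ga)&=-\frac{e_{21}}{[\la+2]}\,T_1,&
\rho(\de)&=\diag\big(1,G(\la+1)\big)\,T_1.
\end{align*}
In the four relations \eqref{rela}, both sides are mapped to
$$\frac{e_{12}}{[\la-1]}\,T_{-2},\qquad-\frac{e_{21}}{[\la+1]},\qquad
\frac{[\la+2]}{[\la+1]^2}\,e_{12},\qquad-\frac{e_{21}}{[\la+2]}\,T_2,$$
respectively. The relations \eqref{relb} and \eqref{relc} follow from
\begin{align*}
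\rho(\al\de)&=\diag\big(1,G(\la)\big),&
\rho(\de\al)&=\diag\big(1,G(\la+1)\big),\\
\rho(\be\ga)&=-\frac{e_{11}}{[\la][\la+1]},&
\rho(\ga\be)&=-\frac{e_{22}}{[\la+1][\la+2]}.
\end{align*}

Consider now the space of all $y\in\wt A$ such that $\lx\,\cdot\,,y\rx$ factors
through $A$. We have just seen that it contains the $L_{cd}$. It contains
$\MM$, since $\ep$ factors through $A$. It is closed under multiplication by
the second identity in (P3), since $\De$ descends to $A$. So it is all of
$\wt A$. By symmetry, the form descends to $A\times A$, where it satisfies
(P1)--(P4).

\subsection{The antipode}

It remains to verify (P5). By (P2), we may assume that $x=L_{\bb{ad}}$ and
$y=L_{\bb{il}}$ are words. Consider
$$\sum_{\bb b,\bb c,\bb j,\bb k}\lx SL_{\bb{ab}},L_{\bb{ij}}\rx\,T_{|\bb j|}\,
\lx L_{\bb{bc}},L_{\bb{jk}}\rx\,T_{|\bb c|}\,\lx L_{\bb{cd}},SL_{\bb{kl}}\rx.$$
Using (P3), \eqref{anti} and (P4), we may sum first over $\bb j$ and $\bb b$,
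or first over $\bb c$ and $\bb k$. Comparing the results gives
$$T_{|\bb a|-|\bb i|}\,\lx x,Sy\rx=\lx Sx,y\rx\,T_{|\bb l|-|\bb d|}.$$
By (P1), both pairings vanish unless $r=|\bb a|-|\bb i|$ equals
$|\bb d|-|\bb l|$. In that case $\lx x,Sy\rx=fT_{-r}$ for some $f\in M$, and we
obtain $\lx Sx,y\rx=T_rf=S^D(fT_{-r})$. This completes the proof of
Proposition \ref{pex}.

\begin{thebibliography}{KN2}

\bibitem[A]{a} E.~Artin, {\it Galois Theory}, 2nd ed., Notre Dame Mathematical
Lectures 2, University of Notre Dame, 1944.

\bibitem[EN]{en} P.~Etingof and D.~Nikshych, {\it Dynamical quantum groups at
roots of $1$}, Duke Math.\ J.\ 108 (2001), 135--168.

\bibitem[EV]{ev} P.~Etingof and A.~Varchenko, {\it Solutions of the quantum
dynamical Yang--Baxter equation and dynamical quantum groups}, Comm.\ Math.\
Phys.\ 196 (1998), 591--640.

\bibitem[EV2]{ev2} P.~Etingof and A.~Varchenko, {\it Exchange dynamical quantum
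groups}, Comm.\ Math.\ Phys.\ 205 (1999), 19--52.

\bibitem[J]{j} J.~C.~Jantzen, {\it Lectures on Quantum Groups}, Graduate
Studies in Mathematics 6, Amer.\ Math.\ Soc., Providence, RI, 1996.

\bibitem[KN]{kn} E.~Koelink and Y.~van Norden, {\it Pairings and actions for
dynamical quantum groups}, Adv.\ Math.\ 208 (2007), 1--39; arXiv:math/0412205.

\bibitem[KN2]{kn2} E.~Koelink and Y.~van Norden, {\it The dynamical $U(n)$
quantum group}, Int.\ J.\ Math.\ Math.\ Sci.\ (2006), Art.\ ID 65279;
arXiv:math/0508168.

\bibitem[KR]{kr} E.~Koelink and H.~Rosengren, {\it Harmonic analysis on the
$\mathrm{SU}(2)$ dynamical quantum group}, Acta Appl.\ Math.\ 69 (2001),
163--220; arXiv:math/0010093.

\bibitem[MT]{mt} L.~M.~Milne-Thomson, {\it The Calculus of Finite Differences},
Macmillan, London, 1933.

\bibitem[R]{r} H.~Rosengren, {\it Duality and self-duality for dynamical
quantum groups}, Algebr.\ Represent.\ Theory 7 (2004), 363--393;
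arXiv:math/0107225. Statement numbers refer to the arXiv version.

\bibitem[S]{s} N.~N.~Shapovalov, {\it On a bilinear form on the universal
enveloping algebra of a complex semisimple Lie algebra}, Funct.\ Anal.\ Appl.\
6 (1972), 307--312.

\bibitem[TV]{tv} V.~Tarasov and A.~Varchenko, {\it Small elliptic quantum group
$e_{\tau,\gamma}(\mathfrak{sl}_N)$}, Mosc.\ Math.\ J.\ 1 (2001), 243--286;
arXiv:math/0011145.

\end{thebibliography}
\end{document}
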